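\documentclass{article}
\usepackage{amsmath,amssymb}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\newcommand{\g}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wP}{\widetilde{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\bf Proof.}]\ignorespaces}{\hfill$\square$\endtrivlist}

\begin{document}

\title{Langmuir Collapse and the Classical Limit\\ of the Quantum Zakharov Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of the quantum Zakharov system are global, while solutions of
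the classical system may collapse at a finite time $T$. We prove that
the quantum correction does not undo the collapse. As the quantum
parameter tends to zero, the energy norm of the quantum solution tends
to infinity at every time $t\ge T$, and the classical solution has no
continuation of finite energy. In dimension two at least the ground
state mass stays concentrated at each of these times. This holds for
every collapse with the self-similar rate in dimension two and for
every collapse with a supersonic power rate in dimension three.
We also prove that in dimension three Zakharov's rate $(T-t)^{-1/3}$
is the slowest possible one for the $L_2$ norm of the density, and that
each collapse with this rate concentrates a positive mass. The exponent
known before was $1/4$. No symmetry, smallness or closeness to a profile
is assumed.
\end{abstract}

\section*{Introduction}
This paper deals with the following system in $\R^d$, $d=2,3$:
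\begin{equation}\label{QZ}
\left\{\begin{array}{l}
iE_t+\Delta E-h^2\Delta^2E=nE,\\[2mm]
n_t+\dv v=0,\qquad v_t+\g\left(n-h^2\Delta n+|E|^2\right)=0.
\end{array}\right.
\end{equation}
The complex function $E$ is the envelope of the electric field, the real
function $n$ is the fluctuation of the ion density, $v$ is the ion
velocity, and $h\ge0$ is the quantum parameter. Elimination of $v$ gives
$n_{tt}-\Delta(n+|E|^2)+h^2\Delta^2n=0$.
\par
For $h=0$ this is the scalar form of Zakharov's model \cite{Zakharov} of
Langmuir waves. Its main feature is collapse. Formal and numerical
studies (see \cite{LPSSW,CherCS}) predict the law
\begin{equation}\label{law}
|E|^2\approx \ell^{-d}P(x/\ell),\qquad n\approx\ell^{-2}N(x/\ell),\qquad
\ell=(T-t)^{2/d},
\end{equation}
under which $\|n(t)\|_{L_2}$ grows like $(T-t)^{-1}$ for $d=2$ and like
$(T-t)^{-1/3}$ for $d=3$. In dimension two, self-similar solutions were
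constructed by Glangetas and Merle \cite{GM}. Merle \cite{Merle-rate}
proved that no collapse is slower, and Ghoul, Liu and Masmoudi \cite{GLM}
proved that the small-parameter solutions of \cite{GM} are asymptotically
stable. In dimension three, profiles were found by Masselin
\cite{Mas-prof}, and solutions with a core of the form (\ref{law}) were
recently constructed by Yin \cite{Yin}. Liu \cite{Liu}, completing
\cite{Merle-vir}, showed that all radial solutions of negative energy
collapse. The general lower bounds for the rate in dimension three
\cite{Mas-rate,CCS} stop at the exponent $1/4$, which is the exponent of
the local existence theory.
\par
The model with $h>0$ was derived in \cite{GHGO,HS}. Haas and Shukla
\cite{HS} and Simpson, Sulem and Sulem \cite{SSS} concluded that quantum
effects arrest the collapse. Global well-posedness was proved by Chueshov
\cite{Chu} in bounded domains, together with the existence of a smooth
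attractor in the damped case, and by Guo, Zhang and Guo \cite{GZG} in
$\R^d$. The paper \cite{GZG} also treats the limit $h\to0$ while the
classical solution is regular. These results do not tell what takes the
place of the collapse. The variational calculations in \cite{HS,SSS},
which neglect the inertia of the ions, suggest pulsations: the packet
contracts, is stopped, and expands again. Such a rebound is known to
occur for approximations of the minimal mass collapse in the critical
Schr\"odinger equation, see \cite{Merle-cont,FK}.
\par
We show that for the full system (\ref{QZ}) there is no rebound. Let the
classical solution collapse at time $T$, and let $\|n(t)\|_{L_2}$ be
$O((T-t)^{-1})$ if $d=2$, or $O((T-t)^{-\theta})$ with some $\theta<1/2$
if $d=3$. Both conditions include the law (\ref{law}). Then, as $h\to0$,
the quantum solutions converge before $T$ and diverge in the energy norm
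at \emph{every} time $t\ge T$ (Theorem~\ref{t:limit}). Thus the quantum
term removes the singularity, but a sharp structure is left in its place.
In the terminology used for the heat equation by Baras and Cohen
\cite{BC}, Langmuir collapse is complete. To our knowledge this is the
first rigorous result on the limit $h\to0$ beyond the collapse time.
\par
We also close the gap between the exponents $1/4$ and $1/3$
(Theorem~\ref{t:rate}). Every three-dimensional collapse satisfies
$\int_0^T\|n\|_{L_2}^3dt=\infty$. If it has the rate $(T-t)^{-1/3}$, then
it is strong in the physical sense, i.e., it concentrates a positive mass.
\par
The proofs rest on the equations for $n$ and $v$. Since the mass of $E$
is conserved, the ions need a time of order $\lambda^{-3/2}$ to dig a well
which can bind $E$ at the frequency $\lambda$. This gives the exponent
$1/3$. For the classical limit we use the positivity of the source
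$|E|^2$. We test the equations against free waves which are nonnegative
for $t\ge T$; for $d=3$ this is the classical description of radiation
by the difference of the retarded and advanced potentials. The unknown
dynamics after $T$ then enters with a favourable sign. So a return to
bounded sound energy at a single later time imposes an a priori estimate
on the solution \emph{before} $T$, and we prove that this estimate
excludes collapse.
\par
We work in the whole space, without the damping and the external loads of
\cite{Chu}. We do not decide whether collapses with faster rates are
complete, and we do not obtain the order of the divergence in $h$.
\par
Section~\ref{s:main} contains the statements. Theorem~\ref{t:rate} is
proved in Section~\ref{s:rate} and Theorem~\ref{t:limit} in
Section~\ref{s:limit}.

\section{Statements of the main results}\label{s:main}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product
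in $L_2(\R^d)$, and use $(\cdot,\cdot)$ for dualities as well. The ball
with centre $x$ and radius $r$ is $B(x,r)$, and $B_r=B(0,r)$. We put
$|D|=(-\Delta)^{1/2}$. The energy space of states $Y=(E;n;v)$ is
$\cH=H^1\times L_2\times L_2$. The mass is $M=\|E\|^2$ and the energy is
\begin{equation}\label{energy}
\cE_h(Y)=\|\g E\|^2+(n,|E|^2)+\tfrac12\|n\|^2+\tfrac12\|v\|^2+q_h(Y),
\end{equation}
where $q_h(Y)=h^2\|\Delta E\|^2+\frac12h^2\|\g n\|^2$.
Suppose that $M$ and $\cE_h$ are bounded from above. Since
$|(n,|E|^2)|\le\|n\|\|E\|_{L_4}^2\le C\|n\|\|\g E\|^{d/2}$, we then have
\begin{equation}\label{basic}
\|n\|^2+\|v\|^2\le C\big(1+\|E\|_{L_4}^4\big),\qquad
\|\g E\|^2+\|v\|^2\le C\big(1+\|n\|^{\frac4{4-d}}\big)
\end{equation}
with $C$ independent of $h$.

\begin{definition}\label{d:sol}
{\rm
(i) Let $h=0$ and $0<T<\infty$. A solution
$Y\in C([0,T);H^4\times H^3\times H^3)$ of (\ref{QZ}) \emph{collapses at
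time $T$} if it is unbounded in $\cH$.
\par
(ii) Let $h>0$. A \emph{weak solution} is a weakly continuous function
$Y_h=(E_h;n_h;v_h)$ from $[0,\infty)$ to $H^2\times H^1\times L_2$ which
satisfies (\ref{QZ}) in the sense of distributions, has constant mass, and
obeys $\cE_h(Y_h(t))\le\cE_h(Y_h(0))$.
}
\end{definition}
The solutions in (i) conserve $M$ and $\cE_0$. For the existence of global
solutions when $h>0$ see \cite{GZG}. Their uniqueness is not used below.
\par
We begin with the rate of collapse. For $d=3$ put
\[
b_*=\limsup_{t\to T}\,(T-t)^{1/3}\|n(t)\|,\qquad
m_*=\lim_{r\to0}\,\limsup_{t\to T}\,\sup_{x}\int_{B(x,r)}|E(t,y)|^2dy .
\]

\begin{theorem}\label{t:rate}
There is an absolute constant $c>0$ with the following property. Let $d=3$,
$h=0$, and let $Y$ collapse at time $T$. Then
\begin{enumerate}
\item[{\bf (1)}] $\displaystyle\int_0^T\|n(t)\|^3dt=\infty$ and
$b_*\ge cM^{-1/6}$.
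\item[{\bf (2)}] If $b_*<\infty$, then $m_*\ge cM^{-1}b_*^{-12}>0$.
\end{enumerate}
\end{theorem}
The exponents in (1) are exactly those of the law (\ref{law}). The
divergence of $\int_0^T\|n\|^pdt$ was proved in \cite{Mas-rate} for $p>4$.
At this level of regularity \cite{CCS} gives every exponent below $1/4$
for a norm of the whole solution. That bound holds at all times near $T$,
whereas ours concerns the upper limit.
\par
Our main result describes the limit $h\to0$ on the whole time axis. We
assume that for $0\le t<T$
\begin{equation}\label{hyp}
\|n(t)\|\le b\,(T-t)^{-\theta},\qquad\mbox{where}\quad
\left\{\begin{array}{ll}\theta=1&\mbox{if } d=2,\\
0<\theta<1/2&\mbox{if } d=3,\end{array}\right.
\end{equation}
and $b$ is an arbitrary constant. By $Q$ we denote the positive radial
solution of $\Delta Q-Q+Q^3=0$ in $H^1(\R^2)$.

\begin{theorem}\label{t:limit}
Let $d=2$ or $3$. Let $Y$ be a solution with $h=0$ which collapses at time
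$T$ and satisfies (\ref{hyp}). Let $Y_h$, $h>0$, be weak solutions such
that $Y_h(0)\to Y(0)$ in $\cH$ and $q_h(Y_h(0))\to0$ as $h\to0$; for
instance, $Y_h(0)=Y(0)$. Then the following holds for every
$T_1\in[T,\infty)$.
\begin{enumerate}
\item[{\bf (1)}] $Y_h(t)\to Y(t)$ in $\cH$, uniformly on compact subsets
of $[0,T)$.
\item[{\bf (2)}] The quantum solutions diverge at all later times:
\[
\lim_{h\to0}\ \inf_{T\le t\le T_1}\
\min\big\{\|\g E_h(t)\|,\ \|E_h(t)\|_{L_4},\ \|n_h(t)\|\big\}=\infty .
\]
\item[{\bf (3)}] If $d=2$, then for every $r>0$
\[
\liminf_{h\to0}\ \inf_{T\le t\le T_1}\ \sup_x
\int_{B(x,r)}|E_h(t,y)|^2dy\ \ge\ \|Q\|^2 .
\]
\item[{\bf (4)}] The solution $Y$ has no continuation of finite energy.
More precisely, let $\tilde\rho(t)$, $0\le t\le T_1$, be any weakly
measurable family of nonnegative measures with bounded total mass, and let
$(\tilde n;\tilde v)\in C([0,T_1];\mathcal S')$ solve
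\[
\tilde n_t+\dv\tilde v=0,\qquad \tilde v_t+\g(\tilde n+\tilde\rho)=0 .
\]
If $(\tilde\rho;\tilde n;\tilde v)=(|E|^2;n;v)$ for $t<T$, then
$(\tilde n(T_1);\tilde v(T_1))\notin L_2\times L_2$.
\end{enumerate}
\end{theorem}

\begin{remark}
{\rm
The length associated with the potential $n$ is $\|n\|^{-2/(4-d)}$. For
$d=2$ condition (\ref{hyp}) says that this length is at least a multiple of
the radius $T-t$ of the backward sound cone. For $d=3$ it says that the
length exceeds this radius by a negative power of $T-t$, so that the
collapse is supersonic. In statement (4) no equation for the field is
imposed after $T$. Hence it also covers continuations in which the
collapsed mass is absorbed.
}
\end{remark}

\section{Proof of Theorem~\ref{t:rate}}\label{s:rate}
From now on $Y$ is a solution which collapses at time $T$, and
\[
\rho=|E|^2,\qquad a(t)=\|\g E(t)\|^2 .
\]
In this section $d=3$. The letters $\lambda,\mu$ denote dyadic numbers.
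Let $P_\lambda$ be the Littlewood--Paley operators,
$P_{<\lambda}=\sum_{\mu<\lambda}P_\mu$, and
$\wP_\lambda=P_{\lambda/2}+P_\lambda+P_{2\lambda}$, so that
$\wP_\lambda P_\lambda=P_\lambda$. With
$w_\lambda(x)=\lambda^3(1+\lambda|x|)^{-4}$ we have the standard bounds
\begin{equation}\label{LP}
\begin{gathered}
|P_\lambda f|\le Cw_\lambda*|f|,\qquad
|P_\lambda f|\le C\lambda^{-1}w_\lambda*|\g f|,\\
\|w_\lambda*f\|_{L_\infty}\le C\lambda^3\sup_x\int_{B(x,1/\lambda)}|f|\,dy .
\end{gathered}
\end{equation}
The first two of them hold for $\wP_\lambda$ as well.

\subsection{A regularity criterion}
We use the product estimate
\begin{equation}\label{product}
\sum_\lambda\lambda^{1/2}\|P_\lambda\rho(t)\|\le Ca(t)
\end{equation}
with an absolute constant. To verify it, put $c_\mu=\mu\|P_\mu E\|$. For
$\mu'\le\mu$ the function $P_\mu E\,\overline{P_{\mu'}E}$ has spectrum in
$\{|\xi|\le C\mu\}$, and by Bernstein's inequality its norm is at most
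$C\mu^{-1}(\mu')^{1/2}c_\mu c_{\mu'}$. So it contributes at most
$C(\mu'/\mu)^{1/2}c_\mu c_{\mu'}$ to the sum, and Schur's test gives
(\ref{product}).
\par
The energy estimate for the last two equations in (\ref{QZ}) reads
\begin{equation}\label{wave-en}
\|P(n;v)(t)\|\le\|P(n;v)(t_0)\|+\int_{t_0}^t\|\g P\rho\|\,ds,
\qquad P=P_\lambda\ \mbox{ or }\ P_{<\lambda}.
\end{equation}
Since $\|\rho\|_{L_1}=M$, it shows that $P_{<\lambda}n$ is bounded on
$[0,T)$ in $L_2$, and hence in $L_\infty$. Therefore conservation of energy
gives, for every $\lambda_0$,
\begin{equation}\label{high}
a(t)+\tfrac12\|(n;v)(t)\|^2\le C(\lambda_0,Y)
+\sum_{\lambda\ge\lambda_0}\big|(P_\lambda n(t),\wP_\lambda\rho(t))\big|,
\qquad 0\le t<T .
\end{equation}

\begin{lemma}\label{l:crit}
There is an absolute constant $\eps_0>0$ such that no $\lambda_0$ and
$t_0<T$ satisfy
\begin{equation}\label{small}
\|P_\lambda n(t)\|\le\eps_0\lambda^{1/2}\quad\mbox{for all }
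\lambda\ge\lambda_0,\ t_0\le t<T .
\end{equation}
Moreover, $\int_0^Ta(t)\,dt=\infty$.
\end{lemma}
\begin{proof}
By (\ref{product}) and (\ref{small}) the sum in (\ref{high}) is at most
$C\eps_0a(t)\le a(t)/2$. Then $Y$ is bounded in $\cH$, a contradiction.
Next, (\ref{product}) and (\ref{wave-en}) give
\[
\|P_\lambda n(t)\|\le\|(n;v)(t_0)\|+C\lambda^{1/2}\int_{t_0}^Ta(s)\,ds .
\]
If $a$ were integrable, we would obtain (\ref{small}) by taking first $t_0$
close to $T$ and then $\lambda_0$ large.
\end{proof}

\subsection{Inertia of the ions}
In a supersonic collapse $v$ is much larger than $n$. For this reason we
express $n$ through its own earlier values, without using $v$.

\begin{lemma}\label{l:three}
Let $0<2\tau\le t<T$ and $\lambda\tau\le1$. Then
\begin{equation}\label{three}
P_\lambda n(t)=2\cos(\tau|D|)P_\lambda n(t-\tau)-P_\lambda n(t-2\tau)+J,
\end{equation}
where
$|J|\le C\tau\lambda^2\,w_\lambda*\int_{t-2\tau}^t|P_\lambda\rho(s)|\,ds$
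with an absolute constant $C$.
\end{lemma}
\begin{proof}
We write Duhamel's formula for $n_{tt}-\Delta n=\Delta\rho$ forward and
backward from the time $t-\tau$ and add the results. The terms with
$n_t(t-\tau)$ cancel, and we get (\ref{three}) with
\[
J=-\int_{-\tau}^{\tau}|D|\sin\big((\tau-|s|)|D|\big)
P_\lambda\rho(t-\tau+s)\,ds .
\]
For $0<\sigma\le1/\lambda$ the symbol of
$(\sigma\lambda^2)^{-1}|D|\sin(\sigma|D|)\wP_\lambda$, as a function of
$\xi/\lambda$, lies in a bounded subset of $C_0^\infty$. So the kernel of
this operator is bounded by $Cw_\lambda$.
\end{proof}

\subsection{The rate and the concentrated mass}
Suppose that positive numbers $\beta,m$ and $\delta<T$ satisfy
\begin{equation}\label{morrey}
\int_{t-\tau}^t\|n(s)\|\,ds\le\beta\tau^{2/3},\qquad
\sup_x\int_{B(x,\delta)}\rho(t,y)\,dy\le m
\end{equation}
whenever $T-\delta<t-\tau<t<T$. We claim that
\begin{equation}\label{claim}
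\beta^{12}Mm\ge c_0
\end{equation}
with an absolute constant $c_0>0$.
\par
By (\ref{LP}), for $\lambda\ge1/\delta$ and $t>T-\delta$ we have
\[
\|P_\lambda\rho\|^2\le\|P_\lambda\rho\|_{L_1}\|P_\lambda\rho\|_{L_\infty}
\le CMm\lambda^3 .
\]
Put $\tau_\lambda=(K\beta)^3\lambda^{-3/2}$ and average (\ref{three}) over
$\tau\in[\tau_\lambda,2\tau_\lambda]$. This is allowed for all
$t\ge T-\delta/2$ once $\lambda$ is large, and it yields
\[
\|P_\lambda n(t)\|\le C\beta\tau_\lambda^{-1/3}
+C\tau_\lambda^2\lambda^{7/2}(Mm)^{1/2}
=C\lambda^{1/2}\Big[K^{-1}+K^6(\beta^{12}Mm)^{1/2}\Big]
\]
with an absolute $C$. Take $K=2C/\eps_0$. If $\beta^{12}Mm$ were smaller
than a suitable $c_0$, we would get (\ref{small}). This proves
(\ref{claim}).
\par
If $\|n\|^3$ were integrable, then by H\"older's inequality (\ref{morrey})
would hold with $m=M$ and arbitrarily small $\beta$, contrary to
(\ref{claim}). If $b_*<\infty$, then (\ref{morrey}) holds with any
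$\beta>\frac32b_*$ and $m>m_*$, provided that $\delta$ is small. Hence
$(\frac32b_*)^{12}Mm_*\ge c_0$. Since $m_*\le M$, Theorem~\ref{t:rate}
follows.

\section{Classical limit}\label{s:limit}
In this section we prove Theorem~\ref{t:limit}. Convergence before the
collapse is established in Section~\ref{s:conv}. In Section~\ref{s:rad}
we show that a bound for the sound energy at one time $t\ge T$ implies
the estimate (\ref{R}) for the classical solution. We then prove that
(\ref{R}) is incompatible with a collapse satisfying (\ref{hyp}). For $d=3$
this is done by induction on the frequency (Section~\ref{s:3d}). For $d=2$
we follow the usual scheme of rescaling and a Liouville theorem
(Sections~\ref{s:adiab} and \ref{s:2d}). The proof is completed in
Section~\ref{s:end}. Constants may now depend on $Y$, $b$, $\theta$ and
$T_1$.

\subsection{Convergence before the collapse}\label{s:conv}
Statement (1) is of the same kind as the results in \cite{GZG}. We give a
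proof by the standard relative energy method. Fix $T'<T$. On $[0,T']$ put
$(e;\nu;u)=Y_h-Y$ and
\[
\Phi=\|e\|_{H^1}^2+\|\nu\|^2+\|u\|^2+q_h(Y_h),\qquad
l=2\Re(iE_t,e)+(n+\rho,\nu)+(v,u).
\]
Since $iE_t=-\Delta E+nE$, the quantity $\cR=\cE_h(Y_h)-\cE_0(Y)-l$ equals
\[
\|\g e\|^2+(n+\nu,|e|^2)+2\Re(\nu E,e)+\tfrac12\|\nu\|^2+\tfrac12\|u\|^2
+q_h(Y_h).
\]
The functions $E$ and $n$ are bounded. So there are $K,c>0$ such that
$\cR+K\|e\|^2\ge c\Phi$ as long as $\|e\|_{H^1}\le c$. The differences
solve
\begin{gather*}
ie_t=(-\Delta+n)e+\nu E+\nu e+h^2\Delta^2E_h,\qquad \nu_t=-\dv u,\\
u_t=-\g\big(\nu+2\Re(\bar Ee)+|e|^2-h^2\Delta n_h\big).
\end{gather*}
When we differentiate $l$, the terms coming from the linearized classical
system cancel. What remains is
\begin{gather*}
l'=-2\Re(E_t,\nu e)-(n_t,|e|^2)-2h^2\Re(\Delta E_t,\Delta E_h)
-h^2(\g n_t,\g n_h).
\end{gather*}
Also $(\|e\|^2)'=2\Im(\nu E+h^2\Delta^2E,e)$. These calculations are
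legitimate because $e_t,\nu_t,u_t\in L_\infty(0,T';H^{-2})$ and
$e,E_t,n_t,v_t\in L_\infty(0,T';H^2)$. Both derivatives are bounded by
$C(\Phi+h^2)$. The energy inequality for $Y_h$ and Gronwall's lemma give
$\Phi(t)\le C(\Phi(0)+h^2)$ as long as $\|e\|_{H^1}\le c$. Since $e$ is
continuous in $H^1$ and $\Phi(0)\to0$, this holds on all of $[0,T']$ for
small $h$. Statement (1) is proved.

\subsection{Radiation of sound}\label{s:rad}
Let $\varphi_\eps(x)=\eps^{-d}e^{-\pi|x|^2/\eps^2}$. Put $\sigma_2=\cos$,
$\sigma_3=\sin$, and
\[
G_\eps(t)=\sigma_d(t|D|)\,|D|^{-1}\varphi_\eps .
\]
These free waves are given by the classical formulas
\begin{align}
G_\eps(t)&=\frac1{2\pi}\,\varphi_\eps*
\frac{{\bf 1}_{\{|x|>|t|\}}}{\sqrt{|x|^2-t^2}}&&(d=2),\label{G2}\\
G_\eps(t,x)&=\frac t{4\pi}\int_{S^2}\varphi_\eps(x-t\omega)\,d\omega
&&(d=3).\label{G3}
\end{align}
The first follows from the value of the integral
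$\int_0^\infty J_0(kr)\cos(kt)\,dk$, and the second is Kirchhoff's formula.
In both cases $G_\eps(t)\ge0$ for $t\ge0$.

\begin{proposition}\label{p:rad}
Suppose that $\|(n_h;v_h)(t_h)\|$ is bounded along some sequence $h\to0$
with $t_h\in[T,T_1]$, or that statement (4) of Theorem~\ref{t:limit} fails.
Then there is a constant $C$ such that
\begin{equation}\label{R}
\int_0^T\big(\rho(t),G_\eps(t-s,\cdot-x)\big)\,dt\le C
\quad\mbox{for all } s\in[0,T],\ x\in\R^d,\ \eps>0 .
\end{equation}
\end{proposition}
\begin{proof}
Fix $s,x,\eps$. Let $\Omega_h=|D|(1+h^2|D|^2)^{1/2}$ and
\[
K_h(t)=\sigma_d\big((t-s)\Omega_h\big)|D|^{-1}\varphi_\eps(\cdot-x),
\qquad 0\le t\le T_1 .
\]
Then $K_0(t)=G_\eps(t-s,\cdot-x)$. Estimating Fourier transforms in $L_1$
we get $|K_0|\le C_\eps$ and $|K_h-K_0|\le C_\eps h^2$.
\par
Take a radial $\chi\in C_0^\infty(\R^d)$ equal to $1$ near the origin.
Since $|\xi|^{-1}$ is locally integrable, $|\chi(D)K_h|\le C$. The function
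$\psi=(-\Delta)^{-1}(1-\chi(D))K_h$ belongs to the Schwartz class in the
spatial variable and solves $\psi_{tt}+\Omega_h^2\psi=0$. Since
$|\xi|^{-4}$ is integrable at infinity for $d\le3$, we have
\[
\|\g\psi\|\le C,\qquad\|\psi_t\|\le C+C_\eps h .
\]
The constants $C$ here do not depend on $s,x,\eps,h$. The last two
equations in (\ref{QZ}) give
\[
\frac d{dt}\big[(n_h,\psi_t)-(v_h,\g\psi)\big]
=\big(|E_h|^2,(1-\chi(D))K_h\big).
\]
We integrate over $[0,t_h]$ and use the bound for the mass to obtain
\[
\int_0^{t_h}(|E_h|^2,K_0)\,dt\le C+C_\eps h .
\]
Since $K_0(t)\ge0$ for $t\ge T$, the upper limit $t_h$ may be replaced by
$T$. By statement (1), $|E_h(t)|^2\to\rho(t)$ in $L_1$ for each $t<T$. So
dominated convergence gives (\ref{R}). If (4) fails, the same calculation
applies to $(\tilde\rho;\tilde n;\tilde v)$ on $[0,T_1]$ with $h=0$.
\end{proof}

\subsection{Dimension three}\label{s:3d}
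\begin{proposition}\label{p:3d}
For $d=3$ a collapsing solution cannot satisfy both (\ref{hyp}) and
(\ref{R}).
\end{proposition}
\begin{proof}
Assume that it does. Choose $\gamma\in(0,1/2)$ with
$\theta(1+\gamma)\le1/2-\gamma$, and put
$\tau_\lambda=\lambda^{-1-\gamma}$. Fix $\lambda_0$ so large that
$3\tau_\lambda\le1/\lambda\le T/2$ for $\lambda\ge\lambda_0$. For these
$\lambda$ we write
\[
P_\lambda n(t)=R_\lambda(t)+J_\lambda(t).
\]
Here $J_\lambda(t)=0$ if $t\le T-\tau_\lambda$, and otherwise $J_\lambda(t)$
is the term $J$ in Lemma~\ref{l:three} with $\tau=\tau_\lambda$. In both
cases $R_\lambda(t)$ has spectrum in $\{|\xi|\le C\lambda\}$ and involves
$n$ only at times not exceeding $T-\tau_\lambda$. Thus by (\ref{hyp})
\begin{equation}\label{RJ}
\|R_\lambda(t)\|\le3b\lambda^{1/2-\gamma},\qquad
|J_\lambda(t)|\le C\lambda^{1-\gamma}\,
w_\lambda*\int_{I_\lambda\cap[0,t]}|P_\lambda\rho|\,ds,
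\end{equation}
where $I_\lambda=[T-1/\lambda,T)$.
\smallskip\par
\emph{Step 1: the mass in space-time cylinders.} Put
\[
p_\lambda=\lambda^2\sup_x\int_{I_\lambda}\int_{B(x,1/\lambda)}\rho\,dy\,dt
\le M\lambda .
\]
We claim that $p_\lambda$ is bounded. Consider the retarded potential
\[
V(s)=\int_0^s\sin\big((s-t)|D|\big)|D|^{-1}\rho(t)\,dt .
\]
We apply (\ref{R}) with $\eps=1/\lambda$ and $s=T-2/\lambda$. The integral
over $[0,s]$ equals $-(\varphi_\eps*V(s))(x)$. For $t>s$ the kernel is
nonnegative, and by (\ref{G3}) it is at least $c\lambda^2$ on
$I_\lambda\times B(x,1/\lambda)$. Hence
\begin{equation}\label{pV}
p_\lambda\le C+C\|V(s)\|_{L_\infty}.
\end{equation}
Conservation of mass gives $\|P_{<\lambda_0}V(s)\|_{L_\infty}\le C$. The
function $n-\Delta V$ is a free wave, bounded in $L_2$. So for
$\mu\ge\lambda_0$ Bernstein's inequality and (\ref{RJ}) give
\[
\|P_\mu V(s)\|_{L_\infty}\le C\mu^{-1/2}+C\mu^{-2}\|P_\mu n(s)\|_{L_\infty}
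\le C\mu^{-\gamma}+C\mu^{-2}\|J_\mu(s)\|_{L_\infty}.
\]
If $\mu\ge\lambda$, then $J_\mu(s)=0$. If $\mu<\lambda$, then
$\|J_\mu(s)\|_{L_\infty}\le C\mu^{2-\gamma}p_\mu$ by (\ref{LP}) and
(\ref{RJ}). Thus (\ref{pV}) becomes
\[
p_\lambda\le C+C\sum_{\lambda_0\le\mu<\lambda}\mu^{-\gamma}p_\mu .
\]
The dyadic series $\sum_{\mu\ge\lambda_0}\mu^{-\gamma}$ converges, so the
discrete Gronwall lemma proves the claim. By (\ref{LP}) it follows that
\begin{equation}\label{avg}
\Big\|w_\lambda*\int_{I_\lambda}\rho\,dt\Big\|_{L_\infty}\le C\lambda,
\qquad\lambda\ge\lambda_0 .
\end{equation}
\par
\emph{Step 2: the kinetic energy.} Fix $T'<T$ and put
$A=\int_0^{T'}a\,dt$ and $I_\lambda'=I_\lambda\cap[0,T']$. Let
\[
F_\lambda=\int_{I'_\lambda}\big(|P_\lambda\rho|+|\wP_\lambda\rho|\big)\,dt .
\]
Since $|\g\rho|\le2|E||\g E|$, from (\ref{LP}) and the Cauchy--Schwarz
inequality we get
\[
F_\lambda^2\le C\lambda^{-2}\Big(w_\lambda*\int_{I'_\lambda}\rho\,dt\Big)
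\Big(w_\lambda*\int_{I'_\lambda}|\g E|^2dt\Big).
\]
Therefore $\|F_\lambda\|^2\le C\lambda^{-1}A$ by (\ref{avg}). Together with
(\ref{product}) and (\ref{RJ}) this gives
\[
\int_0^{T'}\big|(P_\lambda n,\wP_\lambda\rho)\big|\,dt
\le C\lambda^{-\gamma}A+C\lambda^{1-\gamma}(w_\lambda*F_\lambda,F_\lambda)
\le C\lambda^{-\gamma}A .
\]
Now we integrate (\ref{high}), with any $\lambda_1\ge\lambda_0$ in place of
$\lambda_0$, and obtain $A\le C(\lambda_1)+C\lambda_1^{-\gamma}A$. The
constants do not depend on $T'$, and the second one does not depend on
$\lambda_1$. Taking $\lambda_1$ large we conclude that
$\int_0^Ta\,dt<\infty$. This contradicts Lemma~\ref{l:crit}.
\end{proof}

\subsection{Dimension two: adiabatic limits}\label{s:adiab}
Let $d=2$. The rescaled functions
\begin{equation}\label{scale}
rE(T+rt,x_0+rx),\qquad r^2(n;v)(T+rt,x_0+rx)
\end{equation}
solve the classical system with $irE_t$ in place of $iE_t$. As $r\to0$ the
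field oscillates rapidly in time. We therefore pass to the limit in its
density operator, as is customary in semiclassical analysis.
\par
For a nonnegative trace class operator
$\Gamma=\sum_km_k(\cdot,\psi_k)\psi_k$ on $L_2(\R^2)$ we write
$\rho_\Gamma=\sum_km_k|\psi_k|^2$ and
$\tr(-\Delta\Gamma)=\sum_km_k\|\g\psi_k\|^2$. Fix $M$ and $\Lambda>0$. For
$\eps\ge0$ and $0<S\le\infty$, let $\cA(\eps,S)$ be the set of triples
$(\Gamma;n;v)$ on the interval $(-S,0)$ with the following properties. The
operators $\Gamma(t)\ge0$ are measurable in $t$, the pair $(n;v)$ is weakly
continuous in $L_2$, and
\begin{gather}
\tr\Gamma\le M,\qquad
\tr(-\Delta\Gamma)+\|n\|^2+\|v\|^2\le\Lambda t^{-2}
\quad\mbox{for almost all } t,\label{A1}\\
n_t+\dv v=0,\qquad v_t+\g(n+\rho_\Gamma)=0,\label{A2}\\
i\eps\frac d{dt}(\Gamma f,g)=(\Gamma f,Lg)-(Lf,\Gamma g),
\qquad f,g\in C_0^\infty(\R^2).\label{A3}
\end{gather}
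Here $L=L(t)=-\Delta+n(t)$, and the equations hold in the sense of
distributions. Rescaling by $r$ about the origin of space-time, as in
(\ref{scale}), maps $\cA(\eps,S)$ to $\cA(r\eps,S/r)$.

\begin{lemma}\label{l:comp}
Let $(\Gamma_j;n_j;v_j)\in\cA(\eps_j,S_j)$ with $\eps_j\to0$ and
$S_j\to\infty$. Then there is $(\Gamma;n;v)\in\cA(0,\infty)$ such that,
along a subsequence, $(n_j;v_j)(t)\to(n;v)(t)$ weakly in $L_2$ for every
$t<0$, and $\rho_{\Gamma_j}\to\rho_\Gamma$ in the sense of distributions.
\end{lemma}
\begin{proof}
By a diagonal argument it suffices to work on a compact interval
$I\subset(-\infty,0)$. By (\ref{A1}) and the embedding $H^1\subset L_4$
the densities $\rho_{\Gamma_j}$ are bounded in $L_2$. So $(n_j;v_j)$ is
bounded in $L_2$ and uniformly Lipschitz in $H^{-1}$. By the
Arzel\`a--Ascoli theorem a subsequence converges in $C(I;H^{-1}_{loc})$,
and hence weakly in $L_2$ for each $t$.
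\par
Let $X=(1-\Delta)^{1/2}$. The operators $X\Gamma_jX$ are bounded in the
space of $L_\infty$ functions on $I$ with values in the trace class. This
space is dual to the space of $L_1$ functions with values in the compact
operators. Let $X\Gamma X$ be a $*$-weak limit. Positivity and (\ref{A1})
pass to the limit. The densities converge because $X^{-1}\phi X^{-1}$ is
compact for $\phi\in C_0^\infty$. This gives (\ref{A2}). Finally,
\[
|(\Gamma_jf,(n_j-n)g)|\le\|\Gamma_jf\|_{H^1}\|(n_j-n)g\|_{H^{-1}}\to0
\]
in $L_\infty(I)$, while $(\Gamma_jf,Lg)\to(\Gamma f,Lg)$ $*$-weakly in
$L_\infty(I)$. So (\ref{A3}) holds with $\eps=0$.
\end{proof}

Let $(\Gamma;n;v)\in\cA(0,\infty)$. The operator $L(t)$ is self-adjoint with
domain $H^2$. By (\ref{A3}) and density, for almost all $t$ the operator
$\Gamma(t)$ commutes with the resolvent of $L(t)$. The eigenspaces of
$\Gamma(t)$ with positive eigenvalues are finite dimensional, so they are
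spanned by eigenfunctions of $L(t)$. Separating real and imaginary parts,
we obtain
\begin{equation}\label{mixed}
\rho_\Gamma(t)=\sum_km_k\psi_k^2,\qquad
\sum_km_k\le M,\qquad\sum_km_k\|\g\psi_k\|^2\le\Lambda t^{-2},
\end{equation}
where $m_k>0$ and $\psi_k\in H^2$ are real eigenfunctions of $L(t)$ with
$\|\psi_k\|=1$. The potential is only known to be in $L_2$, so the
eigenvalues may be large and positive. We thus need estimates which are
valid for every value of the spectral parameter.

\begin{lemma}\label{l:helm}
Let $f\in H^2(\R^2)$ and $z\in\R$. Then
\begin{equation}\label{agmon}
\|f\|_{L_\infty}^2\le C\|f\|\,\|(\Delta+z)f\| .
\end{equation}
If $f$ is real, $\|f\|\le1$ and $\|(\Delta+z)f\|\le y$ with $y>0$, then
\begin{equation}\label{super}
\|\g(f^2)\|\le Cy^{3/4}(|z|+y)^{1/4}.
\end{equation}
The constants are absolute. Moreover, if $f$ has compact support and
$\Delta f=Uf$ with $U\in L_2$, then $f=0$.
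\end{lemma}
\begin{proof}
Put $\Theta(r)=(r^2-z)^2+y^2$. Since
$\int_{\R^2}\Theta(|\xi|)^{-1}d\xi\le C/y$, the Cauchy--Schwarz inequality
gives $\|f\|_{L_\infty}^2\le Cy^{-1}\|(\Delta+z)f\|^2+Cy\|f\|^2$ for all
$y>0$. This implies (\ref{agmon}).
\par
The Stein--Tomas theorem (see \cite{Stein}) states that the map
$g\mapsto\int_{S^1}e^{ix\cdot\omega}g(\omega)\,d\omega$ is bounded from
$L_2(S^1)$ to $L_6(\R^2)$. In polar coordinates it gives, under the
hypotheses of (\ref{super}),
\[
\|f\|_{L_6}\le C\int_0^\infty r^{2/3}\|\hat f(r\,\cdot)\|_{L_2(S^1)}dr
\le Cy\Big(\int_0^\infty\frac{r^{1/3}dr}{\Theta(r)}\Big)^{1/2}
\le\frac{Cy^{1/2}}{(|z|+y)^{1/6}} .
\]
The last integral is estimated by splitting it at $r^2=(|z|+y)/4$. Since
$\|f\|_{L_4}^4\le\|f\|\|f\|_{L_6}^3$, we get
\[
3\int f^2|\g f|^2dx=z\int f^4dx-\int f^3(\Delta+z)f\,dx
\le(|z|+y)\|f\|_{L_6}^3,
\]
and (\ref{super}) follows.
\par
The last assertion is a special case of unique continuation, and Carleman's
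method proves it quickly. Put $g=e^{kx_1}f$. Then
$(\Delta+k^2)g-2k\partial_1g=Ug$, so by Plancherel's theorem
$\|(\Delta+k^2)g\|^2+4k^2\|\partial_1g\|^2=\|Ug\|^2$. Poincar\'e's inequality
gives $\|g\|\le C\|\partial_1g\|$ with $C$ depending only on the support.
So (\ref{agmon}) yields
$\|g\|_{L_\infty}^2\le Ck^{-1}\|U\|^2\|g\|_{L_\infty}^2$, and $g=0$ when $k$
is large.
\end{proof}

\begin{lemma}\label{l:force}
Let $(\Gamma;n;v)\in\cA(0,\infty)$. For almost all $t\in[-2,-1/4]$ and all
$r>0$, $W\ge1$,
\begin{align}
\|\g\rho_\Gamma\|_{L_2(B_r)}&\le
C\Big(\int_{B_{r+1}}\rho_\Gamma\,dx\Big)^{1/4},\label{force1}\\
\|\g\rho_\Gamma\|_{L_2(B_r)}&\le
C\big(\|n\|_{L_2(B_{r+W})}+W^{-1/2}\big)^{3/2},\label{force2}
\end{align}
where $C$ depends only on $M$ and $\Lambda$.
\end{lemma}
\begin{proof}
We use (\ref{mixed}). Let $L\psi_k=z_k\psi_k$ and
$\kappa_k=1+\|\g\psi_k\|$. Then $\sum_km_k\kappa_k^2\le C$, and
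$|z_k|\le C\kappa_k^2$ because $\|n\|\le C$. Take a cutoff function
$0\le\chi\le1$ which equals $1$ on $B_r$, is supported in $B_{r+W}$, and
satisfies $|\g\chi|+|\Delta\chi|\le C/W$. Put
\[
f_k=\chi\psi_k,\qquad y_k=\|(\Delta+z_k)f_k\|,\qquad
\beta=\|n\|_{L_2(B_{r+W})}\le C .
\]
We have $(\Delta+z_k)f_k=nf_k+2\g\chi\cdot\g\psi_k+\psi_k\Delta\chi$. So
(\ref{agmon}) gives $y_k\le C\beta y_k^{1/2}+C\kappa_k/W$, and hence
\[
y_k\le C\kappa_k(\beta+W^{-1/2})^2\le C\kappa_k .
\]
By (\ref{super}), $\|\g(f_k^2)\|\le C\kappa_k^{5/4}(\beta+W^{-1/2})^{3/2}$.
Summation with the weights $m_k$ gives (\ref{force2}). For $W=1$,
(\ref{agmon}) gives
\[
\|\g(\psi_k^2)\|_{L_2(B_r)}\le2\kappa_k\|f_k\|_{L_\infty}
\le C\kappa_k^{3/2}\|\psi_k\|_{L_2(B_{r+1})}^{1/2}.
\]
Now (\ref{force1}) follows from H\"older's inequality for the sum over $k$.
\end{proof}

\subsection{Dimension two: a Liouville theorem}\label{s:2d}
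\begin{proposition}\label{p:liou}
Let $(\Gamma;n;v)\in\cA(0,\infty)$ and
\begin{equation}\label{ext}
\int_{-\infty}^0\int_{|x|>|t|}\frac{\rho_\Gamma(t,x)}{|x|}\,dx\,dt<\infty .
\end{equation}
Then $n(-1)=0$.
\end{proposition}
\begin{proof}
Write $Z=(n;v)$. By (\ref{force1}) and scaling, $\|\g\rho_\Gamma\|$ is
locally bounded in $t$. So the local energy inequality holds for the
symmetric hyperbolic system (\ref{A2}): for $t'<t<0$ and $r>0$,
\begin{equation}\label{cone}
\|Z(t)\|_{L_2(B_r)}\le\|Z(t')\|_{L_2(B_{r+t-t'})}
+\int_{t'}^t\|\g\rho_\Gamma(s)\|_{L_2(B_{r+t-s})}\,ds .
\end{equation}
For $R\ge1$ consider the scale invariant quantity
$\zeta_R(r)=r\|Z(-r)\|_{L_2(B_{Rr})}$.
\smallskip\par
\emph{Step 1: $\zeta_R(r)\to0$ as $r\to\infty$, for every $R$.}
Rescale the triple by any sequence $r_j\to\infty$ and take a limit by
Lemma~\ref{l:comp}. The integral in (\ref{ext}) is scale invariant and
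convergent. Hence the limit density vanishes on the set $\{|x|>|t|\}$. Then
all eigenfunctions in its representation (\ref{mixed}) have compact support.
By the last assertion of Lemma~\ref{l:helm} there are no such
eigenfunctions, so the limit density is zero. Therefore the rescaled
densities tend to zero in $L_1((-2,-1)\times B_{2R+1})$. We apply
(\ref{force1}) to them and scale back:
\[
\int_{-2r}^{-r}\|\g\rho_\Gamma(s)\|_{L_2(B_{2Rr})}\,ds=o(1/r),
\qquad r\to\infty .
\]
Let $t'\to-\infty$ in (\ref{cone}). The first term on the right tends to
zero by (\ref{A1}), and thus
\[
\zeta_R(r)\le r\int_{-\infty}^{-r}\|\g\rho_\Gamma(s)\|_{L_2(B_{R|s|})}\,ds .
\]
Summation over the intervals $[-2^{k+1}r,-2^kr]$, $k\ge0$, proves the claim.
\smallskip\par
\emph{Step 2: for every small $\eta>0$ there is $R\ge\eta^{-2}$ such that
$\zeta_R(r)\le\eta$ implies $\zeta_R(r/4)\le\eta$.}
By scaling we may take $r=1$. Put $W=\eta^{-2}$ and
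\[
F(t,\varrho)=\|Z(t)\|_{L_2(B_{\varrho-t-1})},\qquad
-1\le t\le-\tfrac14,\quad\varrho\ge1 .
\]
By (\ref{cone}) and (\ref{force2}),
\begin{equation}\label{F}
F(t,\varrho)\le\eta+C\int_{-1}^t\big(F(s,\varrho+W)+\eta\big)^{3/2}ds,
\qquad\varrho\le R .
\end{equation}
Since $F\le C$, it follows that
$F(t,\varrho)\le C_1\eta+C_1\int_{-1}^tF(s,\varrho+W)\,ds$. Iterating this
$k$ times we get
\[
F(t,\varrho)\le C_1e^{C_1}\eta+C\,\frac{C_1^k}{k!},\qquad
\varrho\le R-(k-1)W .
\]
Choose $k=k(\eta)\ge1$ so that the last term is at most $\eta$, and insert
this bound into (\ref{F}). For $\varrho\le R-kW$ we obtain
$F(t,\varrho)\le\eta+C_2\eta^{3/2}$, where $C_2$ depends only on $M$ and
$\Lambda$. This is at most $4\eta$ for small $\eta$. With $R=2(kW+1)$ we
have $R-kW\ge R/4+3/4$. Hence $\|Z(-1/4)\|_{L_2(B_{R/4})}\le4\eta$, as
claimed.
\smallskip\par
Take $\eta$ and $R$ as in Step 2. By Step 1, $\zeta_R(4^j)\le\eta$ for large
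$j$. Then Step 2 gives $\|Z(-1)\|_{L_2(B_R)}\le\eta$. It remains to let
$\eta\to0$.
\end{proof}

\begin{proposition}\label{p:2d}
For $d=2$ a collapsing solution cannot satisfy both (\ref{hyp}) and
(\ref{R}).
\end{proposition}
\begin{proof}
Assume that it does. Take $s=T$ in (\ref{R}) and let $\eps\to0$. By
(\ref{G2}) and Fatou's lemma,
\begin{equation}\label{ext0}
\int_0^T\int_{|y-x|>T-t}\frac{\rho(t,y)}{|y-x|}\,dy\,dt\le C
\quad\mbox{for all }x\in\R^2 .
\end{equation}
Let $r_j\to0$, and let $(E_j;n_j;v_j)$ be the rescaling (\ref{scale}) with
$r=r_j$ about a point $x_j$ to be chosen. Put $\rho_j=|E_j|^2$ and
$\Gamma_j=(\cdot,E_j)E_j$. By (\ref{hyp}) and (\ref{basic}),
$(\Gamma_j;n_j;v_j)\in\cA(r_j,T/r_j)$ for a suitable fixed $\Lambda$.
\par
We use Merle's theorem \cite{Merle-rate}: a two-dimensional solution which
blows up in the energy space at time $T$ satisfies $\|n(t)\|\ge c/(T-t)$
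for $t$ near $T$. Thus $\|n_j(-1)\|\ge c$. The rescaled energy is
$r_j^2\cE_0(Y)\to0$. So by (\ref{energy}), at $t=-1$ and for large $j$,
\[
|(n_j,\rho_j)|\ge c^2/4 .
\]
At this time $E_j$ is bounded in $H^1$. Hence $\rho_j$ is bounded in
$W^1_{4/3}\subset H^{1/2}$, and
$\|\rho_j-\varphi_\delta*\rho_j\|\le C\delta^{1/2}$. For a small fixed
$\delta$ we get $|(\varphi_\delta*n_j,\rho_j)|\ge c^2/8$, and therefore
$\|\varphi_\delta*n_j(-1)\|_{L_\infty}\ge c^2/(8M)$. We now choose $x_j$ so
that
\[
|(n_j(-1),\varphi_\delta)|\ge c^2/(9M).
\]
The limit triple provided by Lemma~\ref{l:comp} then has a nonzero
$n$-component at $t=-1$. It also satisfies (\ref{ext}). Indeed, (\ref{ext0})
is scale invariant and uniform in $x$, and an upper bound for the integral
of a nonnegative function over an open set is preserved by convergence in
the sense of distributions. This contradicts Proposition~\ref{p:liou}.
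\end{proof}

\subsection{Completion of the proof}\label{s:end}
By Propositions \ref{p:3d} and \ref{p:2d} the estimate (\ref{R}) is false.
So Proposition~\ref{p:rad} gives statement (4) of Theorem~\ref{t:limit},
and also
\[
\lim_{h\to0}\ \inf_{T\le t\le T_1}\|(n_h;v_h)(t)\|=\infty .
\]
The masses and the energies of $Y_h$ are bounded from above. By the first
inequality in (\ref{basic}), $\|E_h(t)\|_{L_4}\to\infty$ uniformly on
$[T,T_1]$. The Gagliardo--Nirenberg inequality gives the same for
$\|\g E_h(t)\|$, and the second inequality in (\ref{basic}) gives it for
$\|n_h(t)\|$. This is statement (2).
\par
For statement (3) we use the compactness theorem of Hmidi and Keraani
\cite{HK} in the following form. If $U_j$ is bounded in $H^1(\R^2)$,
$\|\g U_j\|=1$ and $\liminf_j\|U_j\|_{L_4}^4\ge2$, then a subsequence of
suitable translates of $U_j$ converges weakly to a function $U$ with
$\|U\|\ge\|Q\|$. Take any $h_j\to0$ and $t_j\in[T,T_1]$. Put
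\[
\ell_j=\|\g E_{h_j}(t_j)\|^{-1},\qquad
U_j(x)=\ell_jE_{h_j}(t_j,\ell_jx).
\]
By statement (2), $\ell_j\to0$. Completing the square in (\ref{energy}) we
have $\|\g E_h\|^2-\frac12\|E_h\|_{L_4}^4\le C$, so that
$\|U_j\|_{L_4}^4\ge2-C\ell_j^2$. Hence the theorem applies. For any fixed
$r,R>0$ we have $R\ell_j<r$ when $j$ is large. So, along the subsequence,
\[
\liminf_{j\to\infty}\,\sup_x\int_{B(x,r)}|E_{h_j}(t_j,y)|^2dy
\ge\int_{B_R}|U|^2dy .
\]
Letting $R\to\infty$ we obtain statement (3), since the sequences $h_j$ and
$t_j$ were arbitrary. Theorem~\ref{t:limit} is proved.

\begin{thebibliography}{99}

\bibitem{BC} P. Baras and L. Cohen, Complete blow-up after $T_{\max}$ for
the solution of a semilinear heat equation, J. Funct. Anal. 71 (1987),
142--174.

\bibitem{CherCS} Y. Cher, M. Czubak and C. Sulem, Blowing up solutions to
the Zakharov system for Langmuir waves, arXiv:1907.00926.

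\bibitem{Chu} I. Chueshov, Quantum Zakharov model in a bounded domain,
Z. Angew. Math. Phys. 64 (2013), 967--989.

\bibitem{CCS} J. Colliander, M. Czubak and C. Sulem, Lower bound for the
rate of blow-up of singular solutions of the Zakharov system in $\R^3$,
arXiv:1305.0324.

\bibitem{FK} G. Fibich and M. Klein, Continuations of the nonlinear
Schr\"odinger equation beyond the singularity, Nonlinearity 24 (2011),
2003--2045.

\bibitem{GHGO} L.G. Garcia, F. Haas, L.P.L. de Oliveira and J. Goedert,
Modified Zakharov equations for plasmas with a quantum correction,
Phys. Plasmas 12 (2005), 012302.

\bibitem{GLM} T. Ghoul, J. Liu and N. Masmoudi, Asymptotic stability of
self-similar blow-up for the two-dimensional Zakharov system,
arXiv:2611.16731.

\bibitem{GM} L. Glangetas and F. Merle, Existence of self-similar blow-up
solutions for Zakharov equation in dimension two. I, Comm. Math. Phys. 160
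(1994), 173--215.

\bibitem{GZG} Y. Guo, J. Zhang and B. Guo, Global well-posedness and the
classical limit of the solution for the quantum Zakharov system,
Z. Angew. Math. Phys. 64 (2013), 53--68.

\bibitem{HS} F. Haas and P.K. Shukla, Quantum and classical dynamics of
Langmuir wave packets, Phys. Rev. E 79 (2009), 066402.

\bibitem{HK} T. Hmidi and S. Keraani, Blowup theory for the critical
nonlinear Schr\"odinger equations revisited, Int. Math. Res. Not. 2005,
no. 46, 2815--2828.

\bibitem{LPSSW} M. Landman, G.C. Papanicolaou, C. Sulem, P.L. Sulem and
X.P. Wang, Stability of isotropic self-similar dynamics for scalar-wave
collapse, Phys. Rev. A 46 (1992), 7869--7876.

\bibitem{Liu} J. Liu, Finite-time blow-up for radial negative-energy
solutions of the Zakharov system in two and three dimensions,
arXiv:2611.38976.

\bibitem{Mas-rate} V. Masselin, A result on the blow-up rate for the
Zakharov system in dimension 3, SIAM J. Math. Anal. 33 (2001), 440--447.

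\bibitem{Mas-prof} V. Masselin, Existence of a solution for a system related
to the singularity for the 3D Zakharov system, Adv. Differential Equations 6
(2001), 1153--1172.

\bibitem{Merle-cont} F. Merle, On uniqueness and continuation properties
after blow-up time of self-similar solutions of nonlinear Schr\"odinger
equation with critical exponent and critical mass, Comm. Pure Appl. Math. 45
(1992), 203--254.

\bibitem{Merle-vir} F. Merle, Blow-up results of viriel type for Zakharov
equations, Comm. Math. Phys. 175 (1996), 433--455.

\bibitem{Merle-rate} F. Merle, Lower bounds for the blowup rate of solutions
of the Zakharov equation in dimension two, Comm. Pure Appl. Math. 49 (1996),
765--794.

\bibitem{SSS} G. Simpson, C. Sulem and P.L. Sulem, Arrest of Langmuir wave
collapse by quantum effects, Phys. Rev. E 80 (2009), 056405.

\bibitem{Stein} E.M. Stein, Harmonic Analysis: Real-Variable Methods,
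Orthogonality, and Oscillatory Integrals, Princeton University Press, 1993.

\bibitem{Yin} Y. Yin, Smooth asymptotically self-similar blow up for the
scalar Zakharov system in dimension 3, arXiv:2611.12052.

\bibitem{Zakharov} V.E. Zakharov, Collapse of Langmuir waves,
Soviet Phys. JETP 35 (1972), 908--914.

\end{thebibliography}

\end{document}
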